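\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\begin{document}

\begin{center}
{\Large\bf Partitions into disjoint packings and\\[3pt] the chromatic number of the Johnson graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Partitions of the $k$-subsets of an $n$-set into disjoint packings are used to construct constant-weight codes. The least number of packings needed is the chromatic number of the Johnson graph $J(n,k)$. We determine it for every fixed $k$ and all sufficiently large $n$. More generally, we prove a Vizing-type theorem: a large dense quasirandom $k$-graph with maximum codegree $\Delta$ can be partitioned into at most $\Delta+2$ packings, and this bound is best possible for every $k\geq 3$.
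\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points. A {\em $k$-graph} on $X$ is a family of $k$-subsets of $X$, called {\em blocks} or {\em edges}, and $K_n^k$ is the family of all $k$-subsets. The {\em degree} $d_G(I)$ of a set $I\subseteq X$ is the number of blocks of $G$ containing $I$. The largest degree of a $(k-1)$-set is denoted by $\Delta(G)$. A $k$-graph with $\Delta(G)\leq 1$ is a {\em packing}, and the $(k-1)$-sets of degree $0$ form its {\em leave}. A packing with an empty leave is a Steiner system S$(k-1,k,n)$. Packings are {\em disjoint} if they share no block. We write $\chi'(G)$ for the least number of pairwise disjoint packings whose union is $G$. Clearly $\chi'(G)\geq\Delta(G)$. For $k=2$ this is the chromatic index, which is at most $\Delta(G)+1$ by Vizing's theorem \cite{vizing}.

A packing is the same thing as a binary code of length $n$, constant weight $k$ and distance at least four. The largest size of such a code is denoted by $A(n,4,k)$. Packings are also the independent sets of the {\em Johnson graph} $J(n,k)$, in which two $k$-sets are adjacent when they share $k-1$ points. Hence
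$$\chi(J(n,k))=\chi'(K_n^k)\geq {n\choose k}\Big/A(n,4,k).$$
The main known results on this number are the following.

\begin{Lemma}\label{known}
\begin{enumerate}
\item[{\rm (1)}] {\rm (\cite{gs})} $n-k+1\leq\chi(J(n,k))\leq n$ for $n>k\geq 1$.
\item[{\rm (2)}] {\rm (\cite{etzion,ji,lu,teirlinck})} Let $n\geq 8$. Then $\chi(J(n,3))$ equals $n-2$ if $n\equiv 1,3$, equals $n-1$ if $n\equiv 0,2,5$, and equals $n$ if $n\equiv 4$ {\rm (mod $6$)}.
\item[{\rm (3)}] {\rm (\cite{keevash2})} If $k$ is fixed, $n$ is large, and the divisibility conditions for an {\rm S}$(k-1,k,n)$ hold, then $\chi(J(n,k))=n-k+1$.
\end{enumerate}
\end{Lemma}

Deleting a point from a partition as in (3) also settles the order $n-1$. However, the proportion of orders covered in these two ways tends to $0$ as $k$ grows. For $k\geq 4$, bounds for other orders can be found in \cite{be,eb}, but to our knowledge the exact value has remained open even for $k=4$ and large $n$.

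This paper settles the remaining orders when $n$ is large. The difficult orders are those at which no Steiner system exists, and disjoint packings of such orders are needed in coding theory. Chang, Chee and Zhou \cite{ccz} determined when two disjoint $3$-GDDs of type $g^tu^1$ exist. Their motivating type $1^{6t}5^1$ gives optimal packings of triples of order $6t+5$, from which optimal ternary codes are obtained \cite{cl}. Larger alphabets call for larger families of disjoint packings \cite{cdll}, and the partitioning construction of binary codes \cite{bsss} uses partitions of all the words of a given weight.

Our method applies to many $k$-graphs besides $K_n^k$. From now on $k\geq 3$ is fixed and $r=k-1$. Write $1\pm c$ for a number in $[1-c,1+c]$. A $k$-graph $G$ on $X$ is {\em $(c,h,p)$-typical} if, for any $s$ distinct $r$-sets $f_1,\ldots,f_s$ with $1\leq s\leq h$, there are $(1\pm c)p^sn$ points $x$ such that every $f_l\cup\{x\}$ is a block. For instance, $G$ is $(c,h,1)$-typical if all $r$-sets have degree at least $(1-c/h)n$. General theorems on linear hypergraphs give $\chi'(G)\leq\Delta(G)+o(\Delta(G))$, with an error term that is a power of $\Delta(G)$ \cite{mr,ps}. Keevash \cite{keevash2} obtains exact partitions into Steiner systems when $G$ is typical and regular and the divisibility conditions hold. We shall assume neither regularity nor divisibility.

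Some notation is needed for leaves. A {\em weighted $r$-graph} is an integer-valued function on the $r$-subsets of $X$, and an $r$-graph is identified with its indicator function. Sizes and degrees are counted with weights, and $\Delta$ refers here to degrees of $(r-1)$-sets. Put $K=K_n^r$. For weighted $r$-graphs $L$ and $L'$ we write $L\equiv L'$ if
$$d_L(I)\equiv d_{L'}(I)\pmod{k-|I|}\qquad\mbox{for all $I\subseteq X$ with $0\leq |I|\leq r-1$.}$$
Let $\partial B$ be the family of $r$-subsets of a $k$-set $B$. Then $\partial B\equiv 0$, so the leave $L$ of any packing satisfies $L\equiv K$. Also $k!\,L\equiv 0$ for every $L$.

We shall use two existence theorems. The words ``$n$ is large'' always mean large in terms of $k$ and of the other fixed constants.

\begin{Lemma}\label{design}{\rm (\cite{keevash1}, \cite[Theorem 1.1]{gklo})}
Fix $0\leq s<r$ and $\lambda\geq 1$, and let $n$ be large. If ${r-i\choose s-i}$ divides $\lambda{n-i\choose s-i}$ for all $0\leq i\leq s$, then there is an $r$-graph on $X$ in which every $s$-set has degree $\lambda$.
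\end{Lemma}

\begin{Lemma}\label{complete}{\rm (\cite[Theorems 1.2 and 1.4]{gklo})}
There are constants $\gamma_0>0$ and $C_0\geq 1$ such that the following holds for large $n$. If $Q$ is an $r$-graph with $\Delta(Q)\leq\gamma_0n$, then there is a packing of $k$-sets with leave $Q\cup E$, where $E\cap Q=\emptyset$ and $\Delta(E)\leq C_0$. If moreover $Q\equiv K$, then one can take $E=\emptyset$.
\end{Lemma}

Our plan is to choose the leaves of all the packings first, and then to obtain the packings themselves from a decomposition theorem of Keevash. The work lies in the first step, because with $\Delta+1$ packings an $r$-set of maximum degree may belong to only one leave. We prove the following.

\begin{Theorem}\label{main}{\rm (Main Theorem)} Let $k\geq 3$.
\begin{enumerate}
\item[{\rm (1)}] Let $n$ be large and let $m$ be the least odd integer with $m\geq n-k+1$. Then
$$\chi(J(n,k))=\left\lceil{n\choose k}\Big/A(n,4,k)\right\rceil=\begin{cases} m&\mbox{if }\gcd(m,k!)=1,\\ m+1&\mbox{otherwise.}\end{cases}$$
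\item[{\rm (2)}] For every $0<p\leq 1$ there are $c>0$ and $h$ such that, for large $n$, every $(c,h,p)$-typical $k$-graph $G$ on $n$ points satisfies
$$\chi'(G)\leq\begin{cases}\Delta(G)+1&\mbox{if }n\equiv k\pmod 2,\\ \Delta(G)+2&\mbox{otherwise.}\end{cases}$$
\item[{\rm (3)}] Fix $0<p<1$, and let $G$ contain each $k$-set independently with probability $p$. Then $\chi'(G)=\Delta(G)$ with probability tending to $1$.
\end{enumerate}
\end{Theorem}

Since $\Delta(K_n^k)=n-k+1$, part (1) shows that both bounds in (2) are attained infinitely often for every $k\geq 3$. Part (3) extends a theorem of Erd\H{o}s and Wilson \cite{ew} on graphs.

\section{General constructions}

This section gives two constructions. The first turns a suitable list of leaves into a partition, and the second turns weighted $r$-graphs into disjoint unweighted ones.

We need the following case of Keevash's theorem on partite decompositions.

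\begin{Lemma}\label{partite}{\rm (\cite[Theorem 3.2]{keevash3})}
For every $0<p\leq 1$ there are $\varepsilon>0$ and $h$ such that the following holds for large $n$. Let $X$ and $Y$ be disjoint sets with $|X|=n$ and $pn/2\leq |Y|\leq n$. Let $\Gamma$ be a $k$-graph on $X\cup Y$, and let $\rho_j$ be the proportion of the $k$-sets with exactly $j$ points in $Y$ that belong to $\Gamma$. Suppose that $\rho_0,\rho_1>p/2$, that $\rho_j=0$ for $j\geq 2$, and that the following conditions hold.
\begin{enumerate}
\item[{\rm (1)}] For $Z\in\{X,Y\}$ and any $s\leq h$ distinct $r$-subsets $f_1,\ldots,f_s$ of $X\cup Y$, the number of $z\in Z$ with $f_l\cup\{z\}\in\Gamma$ for all $l$ is $(1\pm\varepsilon)|Z|\prod_l\rho_{j_l}$. Here $j_l=|f_l\cap Y|$ if $Z=X$, and $j_l=|f_l\cap Y|+1$ if $Z=Y$.
\item[{\rm (2)}] For $I\subseteq X$ with $|I|\leq k$, the number of edges through $I$ that meet $Y$ is $k-|I|$ times the number of edges through $I$ that do not.
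\item[{\rm (3)}] For $y\in Y$ and $I\subseteq X$ with $|I|\leq r-1$, the degree of $I\cup\{y\}$ is divisible by $k-|I|$.
\end{enumerate}
Then $\Gamma$ can be partitioned into complete $k$-graphs on sets $B\cup\{y\}$, where $B\subseteq X$, $|B|=k$ and $y\in Y$.
\end{Lemma}

In the notation of \cite{keevash3}, $H$ is $K_{k+1}^k$ with its vertices split into classes of sizes $k$ and $1$. For small $p$, isolated vertices are added to the first class so that the constant $h$ of that paper exceeds $2/p$. Condition (1) is the typicality condition there, and (2) and (3) are the divisibility conditions. The idea of representing packings by the points of $Y$ comes from Keevash's construction of large sets.

\begin{Construction}\label{leaves}{\rm (Leave Construction)}
For every $0<p\leq 1$ there are $0<\gamma\leq 1$ and $h$ such that the following holds for large $n$. Let $G$ be a $(\gamma,h,p)$-typical $k$-graph on $X$, and let $\Delta(G)\leq N\leq\Delta(G)+2$. Suppose that $L_1,\ldots,L_N$ are $r$-graphs such that
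\begin{enumerate}
\item[{\rm (1)}] every $r$-set $f$ belongs to exactly $N-d_G(f)$ of them;
\item[{\rm (2)}] $L_y\equiv K$ and $\Delta(L_y)\leq\gamma n$ for every $y$.
\end{enumerate}
Then $G$ can be partitioned into $N$ packings with leaves $L_1,\ldots,L_N$.
\end{Construction}

\proof Take $\varepsilon$ and $h$ from Lemma \ref{partite}, and let $\gamma$ be small in terms of $\varepsilon$, $h$ and $p$. Let $Y=\{1,\ldots,N\}$ be a set of new points. We have $pn/2\leq N\leq n-r+2\leq n$. Put
$$\Gamma=G\cup\{f\cup\{y\}:y\in Y,\ f\in K\setminus L_y\}.$$
By (1), an $r$-set $f\subseteq X$ lies in exactly $d_G(f)$ edges that meet $Y$, and $d_G(f)\geq(1-3\gamma)N$. Thus $\rho_0=(1\pm2\gamma)p$ and $\rho_1\geq 1-3\gamma$.

We check the conditions of Lemma \ref{partite}. In the first condition both sides vanish if some $j_l\geq 2$, so assume that all $j_l\leq 1$. For $Z=Y$ the count lies between $(1-3h\gamma)N$ and $N$. For $Z=X$, suppose that $s_0$ of the sets $f_l$ lie in $X$. These admit $(1\pm\gamma)p^{s_0}n$ points $z$, and each of the other sets excludes at most $\gamma n+k$ points. So the first condition holds when $\gamma$ is small enough.

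For $I\subseteq X$, the number of edges through $I$ that meet $Y$ is $\sum_{f\supseteq I}d_G(f)=(k-|I|)d_G(I)$. This is the second condition. The third says that $K-L_y\equiv 0$.

Lemma \ref{partite} now gives a partition of $\Gamma$. Let $P_y$ consist of the sets $B$ for which $B\cup\{y\}$ is used in it. Each block of $G$ lies in exactly one $P_y$. An $r$-set $f$ lies in one block of $P_y$ if $f\notin L_y$, and in none otherwise. \qed

The next tail bound is standard.

\begin{Lemma}\label{tail}
Let $\xi_1,\xi_2,\ldots$ be finitely many random variables with values in $[0,b]$, revealed in order. Suppose that the sum of their conditional expectations, each given the past, is always at most $\mu$. Then $\Pr(\sum_i\xi_i\geq x)\leq\exp((2\mu-x)/b)$.
\end{Lemma}

\proof Let $\mu_i$ be the conditional expectation of $\xi_i$. Since $e^{\xi_i/b}\leq 1+2\xi_i/b$, the sequence $\exp(\sum_{i\leq j}(\xi_i-2\mu_i)/b)$ is a supermartingale. Apply Markov's inequality. \qed

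The second construction is a random greedy embedding of the kind used in \cite{gklo,keevash1}.

\begin{Construction}\label{replace}{\rm (Replacement Construction)}
Fix $0<\eta\leq 1/(20r^2)$ and let $n$ be large. Let $D_1,\ldots,D_N$ be nonnegative weighted $r$-graphs with $\Delta(\sum_yD_y)\leq\eta n$, and let $V_1,\ldots,V_N$ be $r$-graphs with $\Delta(V_y)\leq\eta n$. Then there are pairwise disjoint $r$-graphs $F_1,\ldots,F_N$ such that
$$F_y\equiv -D_y,\qquad F_y\cap V_y=\emptyset,\qquad |F_y|=r|D_y|,\qquad \Delta\Big(\bigcup_yF_y\Big)\leq 7r\eta n.$$
\end{Construction}

\proof For an $r$-set $e$ and a point $x\notin e$, let $F(e,x)=\partial(e\cup\{x\})\setminus\{e\}$. This $r$-graph has $r$ edges, and $F(e,x)\equiv -e$.

List the pairs $(y,e)$, repeating each one $D_y(e)$ times, and treat them in turn. Let $U$ be the union of the edges chosen so far, and stop if $\Delta(U)>7r\eta n$. When $(y,e)$ is treated, choose $x\notin e$ uniformly at random subject to $F(e,x)$ being disjoint from $U\cup V_y$, and add $F(e,x)$ to $F_y$. At most $r+r(7r\eta n+\eta n)\leq n/2$ points are excluded, so each point is chosen with probability at most $2/n$.

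Fix an $(r-1)$-set $g$. It lies in one edge of $F(e,x)$ if $g\subseteq e$, in two edges if $x\in g$ and $g\setminus\{x\}\subseteq e$, and in none otherwise. The first case occurs at most $\eta n$ times. For each $x\in g$, at most $\eta n^2/2$ listed pairs have $g\setminus\{x\}\subseteq e$. The conditional probabilities of the second case therefore sum to at most $r\eta n$. By Lemma \ref{tail}, that case occurs fewer than $3r\eta n$ times, except with probability $e^{-r\eta n}$.

Hence, with positive probability, every $g$ has degree at most $\eta n+6r\eta n\leq 7r\eta n$ throughout. The process then reaches the end of the list. \qed

\section{Sparse leaves and preliminary results}

We first describe the orders at which an empty leave is allowed by the congruences.

\begin{Lemma}\label{order}
We have $(n-r)K\equiv 0$. Moreover, $K\equiv 0$ if and only if $\gcd(n-r,k!)=1$.
\end{Lemma}

\proof The sum of $\partial B$ over all $k$-sets $B$ is $(n-r)K$, which gives the first statement. Since also $k!\,K\equiv 0$, we get $K\equiv 0$ when $\gcd(n-r,k!)=1$. Conversely, suppose that a prime $q\leq k$ divides $n-r$. A set $I$ of size $k-q$ has
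$$d_K(I)=\frac{(n-r+1)\cdots(n-r+q-1)}{(q-1)!}\equiv 1\pmod q,$$
so $K\not\equiv 0$. \qed

An arbitrary congruence class may need on the order of $n^{r-1}$ edges to represent it, and about $n$ such representatives need not fit disjointly inside $K$. The key point is that the class of $-K$ has a much sparser representative when $n-r$ is odd.

\begin{Lemma}\label{sparse}
Let $n$ be large and $n\equiv k$ {\rm (mod $2$)}. There is a nonnegative weighted $r$-graph $D\equiv -K$ in which every $(r-2)$-set has degree at most $C_1=k!\,r!$.
\end{Lemma}

\proof Put $s=r-2$. The integers $\lambda$ satisfying the divisibility conditions of Lemma \ref{design} form an ideal of $\mathbb Z$. Let $\lambda_0$ be its positive generator. The ideal contains $r!$, and it contains ${n-s\choose 2}$ because every $s$-set has this degree in $K$. Thus $\lambda_0\leq r!$ and ${n-s\choose 2}=a\lambda_0$ for an integer $a$.

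By Lemma \ref{design} there is an $r$-graph $D_0$ in which every $s$-set has degree $\lambda_0$. The degrees of the $s$-sets determine those of smaller sets, so
$$d_K(I)=a\,d_{D_0}(I)\qquad\mbox{whenever }|I|\leq s.$$
Choose $\mu\in\{1,\ldots,k!\}$ with $\mu\equiv-(n-r+1)a$ (mod $k!$), and put $D=\mu D_0$. For $|I|\leq s$, Lemma \ref{order} gives
$$d_D(I)\equiv-(n-r+1)d_K(I)\equiv-d_K(I)\pmod{k-|I|}.$$
For $|I|=r-1$ the modulus is $2$. Now $d_K(I)=n-r+1$ is even. Hence $\mu$ is even, and so is $d_D(I)$. Thus $D\equiv-K$, and every $s$-set has degree $\mu\lambda_0\leq C_1$. \qed

\begin{Corollary}\label{many}
Let $n$ be large, $n\equiv k$ {\rm (mod $2$)} and $M\leq n$. There are nonnegative weighted $r$-graphs $D_1,\ldots,D_M$ such that $D_y\equiv-K$ and $|D_y|\leq C_1n^{r-2}$ for all $y$, and $\Delta(\sum_yD_y)\leq\sqrt n$.
\end{Corollary}

\proof Apply $M$ independent uniformly random permutations of $X$ to the weighted $r$-graph $D$ of Lemma \ref{sparse}. Each image is congruent to $-K$, since $K$ is invariant. For a fixed $(r-1)$-set $g$, the degrees $d_{D_y}(g)$ are independent and at most $C_1$. Each has mean at most $2C_1/(n-r+2)\leq 4C_1/n$. By Lemma \ref{tail}, their sum exceeds $\sqrt n$ with probability at most $\exp(8-\sqrt n/C_1)$. A union bound over $g$ finishes the proof. \qed

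\section{The case $n\equiv k$ (mod $2$)}

Here we construct the leaves required by Construction \ref{leaves}. The irregularity of $G$ is placed in a small proportion of the leaves. Nearly all the other leaves are as sparse as in Corollary \ref{many}, and a bounded number of them take up the $r$-sets that remain.

\begin{Lemma}\label{even}
For every $0<p\leq 1$ there are $c>0$ and $h$ such that the following holds for large $n\equiv k$ {\rm (mod $2$)}. Let $G$ be a $(c,h,p)$-typical $k$-graph on $X$, and let $\Delta(G)\leq N\leq\Delta(G)+2$. If the $r$-graph $S=\{f:d_G(f)=N\}$ satisfies $\Delta(S)\leq cn$, then $\chi'(G)\leq N$.
\end{Lemma}

\proof Take $\gamma$ and $h$ from Construction \ref{leaves}, and $\gamma_0$ and $C_0$ from Lemma \ref{complete}. Put
$$\eta=\frac{\min\{\gamma,\gamma_0\}}{20r^2},\qquad \beta=\min\Big\{\frac{\eta}{2\,k!\,C_0},\frac p4\Big\},\qquad c=\frac{\beta^2}{10},\qquad T=\lfloor\beta n\rfloor.$$
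Define a weighted $r$-graph $W$ by $W(f)=N-d_G(f)$. Then
\begin{equation}\label{W}
W=NK-\sum_{B\in G}\partial B\equiv NK.
\end{equation}
Since $W$ vanishes on $S$ and is positive elsewhere, we can write $W=(K-S)+W'$ with $W'$ nonnegative. By typicality $W'(f)\leq 3cn\leq T$ for every $f$.

First we split $W'$. Independently for each $f$, choose a uniformly random subset of $\{1,\ldots,T\}$ of size $W'(f)$. Let $Q_y$ consist of the $r$-sets whose subset contains $y$. Each $f$ belongs to $Q_y$ with probability at most $3cn/T\leq 2\beta/5$. By Lemma \ref{tail} and a union bound, we may fix a choice with $\Delta(Q_y)\leq\beta n$ for all $y\leq T$. Put $Q_y=\emptyset$ for $T<y\leq N$. Then $\sum_yQ_y=W'$.

Next we correct the congruence class of each $Q_y$. For $y\leq T$, Lemma \ref{complete} gives an $r$-graph $E_y$ with $Q_y+E_y\equiv K$ and $\Delta(E_y)\leq C_0$. Put $D_y=(k!-1)E_y$, so that $D_y\equiv -E_y$. For $T<y\leq N$, take the $D_y$ from Corollary \ref{many}. In both cases $D_y\equiv Q_y-K$, and
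$$\Delta\Big(\sum_yD_y\Big)\leq k!\,C_0\beta n+\sqrt n\leq\eta n.$$
Apply Construction \ref{replace} with $V_y=Q_y\cup S$, which has $\Delta(V_y)\leq(\beta+c)n\leq\eta n$. We obtain pairwise disjoint $r$-graphs $F_y$ with
$$F_y\cap(Q_y\cup S)=\emptyset\qquad\mbox{and}\qquad Q_y+F_y\equiv K.$$
Their union $U$ is disjoint from $S$ and satisfies $\Delta(U)\leq 7r\eta n$.

Now we treat the unused $r$-sets. By (\ref{W}),
$$U\equiv\sum_y(K-Q_y)=NK-W'\equiv W-W'=K-S.$$
Thus $S\cup U\equiv K$. Also $\Delta(S\cup U)\leq(c+7r\eta)n\leq\gamma_0n$. By Lemma \ref{complete} there is a packing $P$ whose leave is exactly $S\cup U$.

Let $\ell=\lceil 8/\gamma\rceil$, and note that $T+\ell\leq N$. Assign the blocks of $P$ independently and uniformly to the indices $T+1,\ldots,T+\ell$. Let $R_y$ be the union of the $\partial B$ over the blocks $B$ assigned to $y$, so $R_y=\emptyset$ for all other indices. Then $R_y\equiv 0$ and $\sum_yR_y=K-S-U$. An $(r-1)$-set lies in at most $n/2$ blocks of $P$, and each of them contributes $2$ to its degree in one $R_y$. Its expected degree in $R_y$ is therefore at most $\gamma n/8$. By Lemma \ref{tail} we may fix an assignment with $\Delta(R_y)\leq\gamma n/2$ for all $y$.

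Finally put $L_y=Q_y\cup F_y\cup R_y$. This union is disjoint, because $F_y$ avoids both $Q_y$ and $R_y$, and one of $Q_y$ and $R_y$ is empty. Hence $L_y\equiv K$, and
$$\sum_yL_y=W'+U+(K-S-U)=W,\qquad \Delta(L_y)\leq\Big(\beta+7r\eta+\frac\gamma2\Big)n\leq\gamma n.$$
As $c\leq\gamma$, Construction \ref{leaves} partitions $G$ into $N$ packings. \qed

\section{The case $n\not\equiv k$ (mod $2$)}

This case reduces to the previous one by adjoining a point.

\begin{Lemma}\label{odd}
For every $0<p\leq 1$ there are $c'>0$ and $h$ such that the following holds for large $n\not\equiv k$ {\rm (mod $2$)}. Let $G$ be a $(c',h,p)$-typical $k$-graph on $X$, and let $\Delta(G)\leq N\leq\Delta(G)+2$. If the $r$-graph $S=\{f:d_G(f)\geq N-1\}$ satisfies $\Delta(S)\leq c'n$, then $\chi'(G)\leq N$.
\end{Lemma}

\proof Take $c$ and $h$ from Lemma \ref{even}, and let $c'\leq c$ be small in terms of $c$, $h$ and $p$. Put $p'=(1-2c')p$. Form a $k$-graph $G'\supseteq G$ on $X\cup\{\infty\}$ by adding each block $f\cup\{\infty\}$ with $f\in K\setminus S$ independently with probability $p'$.

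Consider at most $h$ distinct $r$-subsets of $X\cup\{\infty\}$. Suppose that $s_0$ of them lie in $X$ and that the others are $g_1\cup\{\infty\},\ldots,g_{s_1}\cup\{\infty\}$. There are $(1\pm c')p^{s_0}n$ points $x\in X$ that extend each of the first $s_0$ sets to a block. Set aside those for which $x\in g_l$ or $g_l\cup\{x\}\in S$ for some $l$. There are at most $h(r+c'n)$ such points. Each remaining point extends all the other $s_1$ sets with probability $(p')^{s_1}$, and these events are independent.

By Hoeffding's inequality and a union bound, we can choose $G'$ so that all these counts are within $n^{2/3}$ of their means, and so that every $r$-set containing $\infty$ has degree at most $p'n+n^{2/3}$. For small $c'$ it follows that $G'$ is $(c,h,p)$-typical.

Since $p'n+n^{2/3}<(1-c')pn\leq N$, the $r$-sets containing $\infty$ have degree less than $N$ in $G'$. The members of $S$ keep their degrees, and all other $r$-subsets of $X$ have degree at most $N-1$. Thus $\Delta(G')\leq N\leq\Delta(G')+2$, and every $r$-set of degree $N$ in $G'$ belongs to $S$. Lemma \ref{even}, applied on $n+1$ points, gives $\chi'(G)\leq\chi'(G')\leq N$. \qed

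\begin{Corollary}\label{vizing}
Part {\rm (2)} of the Main Theorem holds.
\end{Corollary}

\proof Take $N=\Delta(G)+1$ in Lemma \ref{even} and $N=\Delta(G)+2$ in Lemma \ref{odd}. In both cases $S$ is empty. \qed

\section{The complete case and the random case}

Let $m$ be the least odd integer with $m\geq n-r$. The inequality in the next lemma is the Johnson bound \cite{johnson}. We include the proof because the case of equality is needed.

\begin{Lemma}\label{bound}
For $n>k$ we have $A(n,4,k)\leq{n\choose k}/m$, and equality implies $\gcd(m,k!)=1$.
\end{Lemma}

\proof Let $P$ be a packing with leave $L$, so that $k|P|={n\choose r}-|L|$.

If $m=n-r$, then $|P|\leq{n\choose r}/k={n\choose k}/m$. Equality means that $L$ is empty. Then $K\equiv 0$, and $\gcd(m,k!)=1$ by Lemma \ref{order}.

If $m=n-r+1$, then every $(r-1)$-set lies in an odd number $m$ of $r$-sets, and every block through it covers two of them. So it has degree at least $1$ in $L$, and $|L|\geq{n\choose r-1}/r={n\choose r}/m$. This gives $|P|\leq{n\choose k}/m$. If equality holds, every $(r-1)$-set has degree exactly $1$ in $L$. Adding the blocks $f\cup\{\infty\}$ with $f\in L$ then produces an S$(r,k,n+1)$, and the first case gives $\gcd(m,k!)=1$. \qed

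\begin{Lemma}\label{johnson}
Part {\rm (1)} of the Main Theorem holds.
\end{Lemma}

\proof By Lemma \ref{bound}, $\lceil{n\choose k}/A(n,4,k)\rceil$ is at least $m$, and it is at least $m+1$ when $\gcd(m,k!)>1$. It remains to prove the matching upper bounds on $\chi(J(n,k))$.

For any $c>0$ and $h$, the $k$-graph $K_n^k$ is $(c,h,1)$-typical when $n$ is large. Its value of $\Delta$ is $m$ if $n\equiv k$ (mod $2$), and $m-1$ otherwise. So Corollary \ref{vizing} gives $\chi(J(n,k))\leq m+1$ in both cases.

Suppose that $\gcd(m,k!)=1$, and put $n'=m+r$, which is $n$ or $n+1$. By Lemma \ref{order}, Construction \ref{leaves} applies to $K_{n'}^k$ with $N=m$ and all leaves empty. (This is Lemma \ref{known}(3).) Hence $\chi(J(n,k))\leq\chi(J(n',k))\leq m$. \qed

\begin{Lemma}\label{random}
Part {\rm (3)} of the Main Theorem holds.
\end{Lemma}

\proof Let $c$ and $h$ be constants for which both Lemma \ref{even} and Lemma \ref{odd} hold. By Hoeffding's inequality, $G$ is $(c,h,p)$-typical with probability tending to $1$. Taking $N=\Delta(G)$ in those lemmas, we only need to show that $S=\{f:d_G(f)\geq\Delta(G)-1\}$ satisfies $\Delta(S)\leq cn$ with probability tending to $1$.

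Put $a=\sqrt{2/c}$, and fix $\lfloor n/r\rfloor$ pairwise disjoint $r$-sets. No $k$-set contains two of them, so their degrees are independent. By the central limit theorem, each degree exceeds $pn+a\sqrt n+1$ with probability bounded away from $0$. Hence, with probability tending to $1$, every member of $S$ has degree at least $pn+a\sqrt n$.

Now fix an $(r-1)$-set $g$ and a set $Z$ of $\lceil cn\rceil$ points outside $g$. The sum $\sum_{x\in Z}d_G(g\cup\{x\})$ has mean at most $|Z|pn$. It is a sum of at most $|Z|n$ independent variables with values in $[0,2]$, one for each pair of points outside $g$ that meets $Z$. By Hoeffding's inequality, it reaches $|Z|(pn+a\sqrt n)$ with probability at most $\exp(-|Z|a^2/2)\leq e^{-n}$. There are at most $n^{r-1}2^n$ choices of $g$ and $Z$. So, with probability tending to $1$, no $g$ lies in $\lceil cn\rceil$ members of $S$. \qed

\section{Conclusion}

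Corollary \ref{vizing} and Lemmas \ref{johnson} and \ref{random} together prove the Main Theorem. For example, when $n$ is large, $\chi(J(n,4))$ equals $n-3$ if $n\equiv 2,4$, equals $n-2$ if $n\equiv 0,1,3$, and equals $n-1$ if $n\equiv 5$ (mod $6$). We have no explicit bound on how large $n$ must be. Some bound is necessary, since $K_7^3$ cannot be partitioned into five Steiner triple systems.

The proof also shows that the codes in a smallest partition can nearly all be taken close to optimal. Apply Lemma \ref{even} to $G=K_n^k$, with $n\equiv k$ (mod $2$) and $N=m+1$. Then $W'=0$, so its proof works with $T=0$. All but $\ell$ of the leaves are then equal to the corresponding $F_y$, and have $O(n^{k-3})$ edges. The packings with these leaves have ${n\choose k}/m-O(n^{k-3})$ blocks. For the other parity, start from $n+1$ points and delete one. Each packing loses at most ${n\choose k-1}/m$ blocks, so the same estimate holds. When $\gcd(m,k!)=1$, the $m$ packings of Lemma \ref{johnson} all meet the bound of Lemma \ref{bound}.

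Consequently, for every fixed $k$ and all large $n$, the binary words of length $n$ and weight $k$ have a partition into the least possible number of codes of distance four in which all but a bounded number of the codes have $A(n,4,k)-O(n^{k-3})$ codewords.

\end{document}
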